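# A short proof of Alekseev's linearization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseev proved that a Poisson action of a compact Poisson–Lie group with an equivariant moment map becomes an ordinary Hamiltonian action after an exact change of the symplectic form. We give a new formula for this change and verify it by one differentiation in a scaling parameter. The same argument covers all Poisson–Lie structures in Alekseev's paper, including the limiting family $t=0$.

## 1. Introduction

Let $G$ be a compact Poisson–Lie group with dual group $G^*$, acting on a symplectic manifold $(M,\omega)$ with an equivariant moment map $m:M\to G^*$ in the sense of Lu and Weinstein [Lu]. Let $e:\mathfrak g^*\to G^*$ be the equivariant diffeomorphism of Flaschka and Ratiu [FR]. Alekseev [A, Theorem 1] proved that $\mu=e^{-1}\circ m$ is an ordinary moment map for an invariant symplectic form $\tilde\omega$ cohomologous to $\omega$.

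### Previous proofs

The difficulty is to find a closed 2-form on $\mathfrak g^*$ with prescribed contractions with the coadjoint vector fields.

* Alekseev [A] uses the form
$$
\Omega_{(t,u)}=\frac1{4it}\Big(\sum_{k\ge2}\frac{(2it)^k}{k!}K(\operatorname{ad}_\alpha^{k-2}d\alpha\wedge d\alpha)+K(A^{-1}dA\wedge d\bar A\,\bar A^{-1})\Big),\tag{1}
$$
where $K$ is the Killing form, $a=K(\alpha,\cdot)$ and $A=e(a)$. Using the differential of the exponential map, he shows that the differentials of the two summands are opposite multiples of a pullback of the Cartan 3-form. He then computes the contractions of each summand. The case $t=0$ has a separate calculation.
* Alekseev, Malkin and Meinrenken [AMM] recast the correspondence in terms of group-valued moment maps, a theory built on the Cartan 3-form.
* For the standard Poisson structure, Alekseev, Meinrenken and Woodward [AMW, §3.1] obtain a more compact formula by applying the de Rham homotopy operator to the second summand of (1). They verify the contraction identity in an appendix.
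* Alekseev and Meinrenken [AM] construct such a 2-form near $0$ for every coboundary Lie bialgebra. They use morphisms of Dirac structures twisted by the Cartan 3-form.

The last two are, respectively, the most compact and the most conceptual treatments that I know.

### What is new

The theorem is Alekseev's. The contribution here is the formula
$$
\tilde\omega=\omega+d\int_0^1\langle j(\mu),\,db_s\,b_s^{-1}\rangle\,ds,\qquad b_s=e(s\mu),
$$
in the notation of §2, and its direct verification in §3. To my knowledge both are new.

The correction is exact by definition, so there is no closedness calculation. The moment map equation follows from the product rule and the invariance and isotropy of a bilinear form. The proof uses no 3-form, power series, formula for $d\exp$, equivariant cohomology or Dirac geometry. The only structural results used are the Iwasawa and polar decompositions, which are already needed to define $e^{-1}$ and so to state the theorem.

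## 2. Setting and statement

Let $G$ be a compact connected Lie group, and let $\mathfrak h\subset\mathfrak g$ be the Lie algebra of a maximal torus. Let $K$ be a negative definite invariant symmetric form on $\mathfrak g$, extended complex bilinearly. In [A], $G$ is simple and simply connected and $K$ is the Killing form. For $a\in\mathfrak g^*$ define $a^\sharp\in\mathfrak g$ by $K(a^\sharp,\cdot)=a$.

Each Poisson–Lie structure in [A] is described by a Lie group $D\supset G$, an invariant nondegenerate symmetric form $\langle\,,\rangle$ on its Lie algebra $\mathfrak d$, and the dual group $B=G^*\subset D$. These come with a linear map $j:\mathfrak g^*\to\mathfrak d$ and have three properties.

* **(P1)** Multiplication $B\times G\to D$ is a diffeomorphism, and $\langle\mathfrak b,\mathfrak b\rangle=\langle\mathfrak g,\mathfrak g\rangle=0$. We write $p:D\to B$ for the projection $p(bg)=b$.
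* **(P2)** The map $j$ is $G$-equivariant, and $\langle j(a),\xi\rangle=a(\xi)$ for $\xi\in\mathfrak g$.
* **(P3)** The map $e=p\circ\exp\circ j:\mathfrak g^*\to B$ is a diffeomorphism.

This way of writing $e$ is taken from [AM]. We recall the data in order to match the conventions of [A].

**The structures $\mathcal P_{(t,u)}$, with $t\neq0$ and $u:\mathfrak h\to\mathfrak h$ skew.** Let $N\subset G^{\mathbb C}$ be the unipotent subgroup given by the positive roots, and take
$$
D=G^{\mathbb C},\quad \langle\,,\rangle=\tfrac1t\operatorname{Im}K,\quad B=\{n\exp(ih-uh):n\in N,\ h\in\mathfrak h\},\quad j(a)=it\,a^\sharp .
$$
The Iwasawa and polar decompositions [Kn, Chapters VI–VII] say that
$$
N\times\mathfrak h\times G\to D,\ \ (n,h,g)\mapsto n\exp(ih)g,
\qquad
\mathfrak g\times G\to D,\ \ (\alpha,g)\mapsto\exp(i\alpha)g
$$
are diffeomorphisms. The first gives the factorization in (P1), since $\exp(-uh)\in G$. The second gives (P3). Isotropy holds because $K$ is real on $\mathfrak g$, $K(\mathfrak n,\mathfrak n+\mathfrak h^{\mathbb C})=0$ and $K(h,uh)=0$. Property (P2) is immediate.

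Let the bar denote the antiholomorphic anti-involution of $D$ with $\bar g=g^{-1}$ on $G$. If $\exp(ita^\sharp)=Ag$ with $A\in B$ and $g\in G$, then $A\bar A=\exp(2ita^\sharp)$. Thus $e$ is the map $e_{(t,u)}$ of [A].

**The structures $\mathcal P_{(0,w)}$, with $w:\mathfrak h\to\mathfrak h$ skew.** Let $h_a$ be the orthogonal projection of $a^\sharp$ to $\mathfrak h$, and take
$$
D=\mathfrak g^*\rtimes G,\qquad \langle(a,\xi),(a',\xi')\rangle=a(\xi')+a'(\xi),
$$
$$
B=\{(a,\exp(-wh_a)):a\in\mathfrak g^*\},\qquad j(a)=(a,0).
$$
Here $\mathfrak b$ is isotropic because $a(wh_a)=K(h_a,wh_a)=0$. The rest of (P1)–(P3) is immediate, with $p(a,g)=e(a)=(a,\exp(-wh_a))$. This is the map $e_w$ of [A, Appendix].

**The dressing action.** In both cases $D$ is a linear group, and we use matrix notation. Write $X=X_{\mathfrak b}+X_{\mathfrak g}$ for the decomposition $\mathfrak d=\mathfrak b\oplus\mathfrak g$.

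The group $D$ acts on $B\cong D/G$ by $\gamma\cdot b=p(\gamma b)$. The restriction to $G$ is the dressing action. The map $e$ is equivariant, because $p(g\gamma g^{-1})=g\cdot p(\gamma)$ for $g\in G$. Since $\exp(\tau X)\cdot b=b\,p(\exp(\tau\, b^{-1}Xb))$, we have
$$
\frac{d}{d\tau}\Big|_{\tau=0}\exp(\tau X)\cdot b=b\,(b^{-1}Xb)_{\mathfrak b}\qquad(X\in\mathfrak d).\tag{2}
$$

On a $G$-manifold, put $v_\xi(x)=\frac{d}{d\tau}\big|_{\tau=0}\exp(\tau\xi)\cdot x$ for $\xi\in\mathfrak g$.

**Theorem** (Alekseev). *Let $G$ act on a symplectic manifold $(M,\omega)$, and let $m:M\to B$ be an equivariant moment map in the sense of Lu and Weinstein:*
$$
\omega(\cdot,v_\xi)=\langle dm\,m^{-1},\xi\rangle\qquad(\xi\in\mathfrak g).\tag{3}
$$
*Then $M$ has a symplectic form $\tilde\omega$ such that*

1. *$\tilde\omega$ is $G$-invariant;*
2. *$\tilde\omega$ is cohomologous to $\omega$;*
3. *$\mu=e^{-1}\circ m$ is an equivariant moment map for $\tilde\omega$. That is, $\tilde\omega(\cdot,v_\xi)=d\mu_\xi$, where $\mu_\xi(x)=\mu(x)(\xi)$.*

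The factor $1/t$ in the moment map equation of [A] is included in $\langle\,,\rangle$. The manifold $M$ need not be compact, and we need no separate assumption that the action is Poisson.

## 3. Proof

The map $\mu=e^{-1}\circ m$ is equivariant, since $e$ and $m$ are. For $s\in[0,1]$ define on $M$
$$
z=j(\mu),\qquad b_s=e(s\mu)=\exp(sz)\cdot1,\qquad \theta_s=db_s\,b_s^{-1}.
$$
The maps $z$ and $b_s$ are equivariant, and $\theta_0=0$, $\theta_1=dm\,m^{-1}$. Set
$$
\boxed{\ \tilde\omega=\omega+d\beta,\qquad \beta=\int_0^1\langle z,\theta_s\rangle\,ds.\ }
$$
This form is closed and cohomologous to $\omega$.

**The moment map equation.** Fix $\xi\in\mathfrak g$ and write $v=v_\xi$. We drop the index $s$, denote $\partial/\partial s$ by a dot, and keep $d$ for the differential on $M$. Put
$$
y=b^{-1}zb,\qquad \eta=(b^{-1}\xi b)_{\mathfrak g}.
$$
Equivariance of $z$ and $b$, together with (2) for $X=\xi$ and for $X=z$, gives
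$$
dz(v)=[\xi,z],\qquad \theta(v)=\xi-b\eta b^{-1},\qquad b^{-1}\dot b=y_{\mathfrak b}.
$$
The product rule gives
$$
d\theta(\cdot,v)=[\theta,\theta(v)],\qquad dz+[z,\theta]=b\,(dy)\,b^{-1},\qquad \dot\theta=b\,d(b^{-1}\dot b)\,b^{-1}.
$$
By the first two identities in each row and the invariance of $\langle\,,\rangle$,
$$
\begin{aligned}
\big(d\langle z,\theta\rangle\big)(\cdot,v)
&=\langle dz,\theta(v)\rangle-\langle[\xi,z],\theta\rangle+\langle z,[\theta,\theta(v)]\rangle\\
&=\langle dz,\xi\rangle-\langle dz+[z,\theta],\ \xi-\theta(v)\rangle\\
&=\langle dz,\xi\rangle-\langle dy,\eta\rangle .
\end{aligned}\tag{4}
$$
By the last identity in each row, then the isotropy of $\mathfrak b$, and then the isotropy of $\mathfrak g$,
$$
\langle\dot\theta,\xi\rangle=\langle (dy)_{\mathfrak b},\,b^{-1}\xi b\rangle=\langle (dy)_{\mathfrak b},\eta\rangle=\langle dy,\eta\rangle.\tag{5}
$$
The sum of (4) and (5) is $\langle dz,\xi\rangle$, which equals $d\mu_\xi$ by (P2). Integrating over $s\in[0,1]$ gives
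$$
d\beta(\cdot,v_\xi)+\langle dm\,m^{-1},\xi\rangle=d\mu_\xi.\tag{6}
$$
By (3), this says that $\tilde\omega(\cdot,v_\xi)=d\mu_\xi$.

**Invariance.** Cartan's formula gives $\mathcal L_{v_\xi}\tilde\omega=-d\,d\mu_\xi=0$, and $G$ is connected.

**Nondegeneracy.** Suppose that $\tilde\omega(Y,\cdot)=0$ for a tangent vector $Y$. Then $d\mu_\xi(Y)=\tilde\omega(Y,v_\xi)=0$ for all $\xi$, so $d\mu(Y)=0$. Since $z$ and $b_s$ are functions of $\mu$, we have $\beta=\mu^*\beta_0$ for a 1-form $\beta_0$ on $\mathfrak g^*$. Hence $d\beta(Y,\cdot)=0$. It follows that $\omega(Y,\cdot)=0$, so $Y=0$. $\qquad\blacksquare$

## 4. Remarks

None of these remarks is used in the proof.

**The converse.** The derivation of (6) does not involve $\omega$. It holds for any equivariant map $\mu:M\to\mathfrak g^*$, with $m=e\circ\mu$. So if $(M,\tilde\omega,\mu)$ is an ordinary Hamiltonian $G$-space, the closed form $\omega=\tilde\omega-d\beta$ satisfies (3). It is also nondegenerate. Indeed, the pairing between $\mathfrak b$ and $\mathfrak g$ is nondegenerate, so a null vector of $\omega$ is killed by $dm$, and hence by $d\mu$. It is then a null vector of $\tilde\omega$, so it is zero.

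**The form is the same as Alekseev's.** Let $t\ne0$, and apply (6) to $M=\mathfrak g^*\cong\mathfrak g$ with $\mu=\mathrm{id}$. It shows that $-d\beta_0$ has the contractions with the $v_\xi$ that [A, Lemma 2] establishes for the closed form (1). The difference of the two forms is closed and annihilated by every $v_\xi$, so it is invariant.

At a regular $h\in\mathfrak h$ we have $\mathfrak g=\mathfrak h\oplus[\mathfrak g,h]$, and the conjugates of such points are dense. It therefore suffices to compare the pullbacks to $\mathfrak h$. There $b_s=\exp(st(ih-uh))$, so
$$
\beta_0=-\tfrac t2K(h,u\,dh),\qquad -d\beta_0=\tfrac t2K(dh\wedge u\,dh).
$$
The series in (1) vanishes on $\mathfrak h$, and the remaining term is
$$
\tfrac{t}{4i}K\big((i\,dh-u\,dh)\wedge(i\,dh+u\,dh)\big)=\tfrac t2K(dh\wedge u\,dh).
$$
Thus $-d\beta_0=\Omega_{(t,u)}$, and $\tilde\omega$ is the form constructed in [A].

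**Where the formula comes from.** The 1-form $\langle z,db_s\,b_s^{-1}\rangle$ is the pullback under $(b_s,z)$ of the Liouville form of $T^*D\cong D\times\mathfrak d$, in the right trivialization. Equation (4) is the usual computation of the moment maps for left and right translations on $T^*D$. The correction $\tilde\omega-\omega$ is thus an average of pullbacks of a canonical cotangent form.

Averaging a canonical form along a flow also appears in the construction of symplectic realizations by Crainic and Mărcuț [CM]. The use of a scaling parameter to compare $\mathfrak g^*$ with $G^*$ goes back to Ginzburg and Weinstein [GW].
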